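\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Conj}{\mathrm{CCl}}

\title[Counting conjugacy classes of periodic orbits]{Counting conjugacy classes of periodic orbits of Anosov flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthelm\'e and Fenley proved that, for an Anosov flow on a closed $3$-manifold, the number of conjugacy classes represented by orbits of period less than $t$ grows exponentially. For transitive flows they showed that the rate is the topological entropy $h$ and that the shortest representatives equidistribute. We give a short proof of these results. It also yields the exact order of growth, $e^{ht}/t$, whether or not the flow is transitive. The proof uses nothing about the structure of free homotopy classes of orbits. We append to each orbit one of finitely many fixed loops, and count conjugates along an axis in a tree or in a hyperbolic space.
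\end{abstract}

\maketitle

\section{Introduction}

The growth and distribution of the periodic orbits of an Anosov flow have been understood since the work of Margulis \cite{Mar} and Bowen \cite{Bow}. The number of orbits of period less than $t$ has order $e^{ht}/t$, where $h$ is the topological entropy. If the flow is transitive, these orbits equidistribute towards the measure of maximal entropy. It is less clear how much of this is visible in the fundamental group. Plante and Thurston showed that this group has exponential growth when the flow has codimension one, and raised the following problem.

\begin{question}[Plante, Thurston \cite{PT}]
For a codimension one Anosov flow, do the orbits of period less than $t$ represent exponentially many conjugacy classes?
\end{question}

The difficulty is that distinct orbits may be freely homotopic. In examples of Fenley \cite{Fen}, each periodic orbit shares its conjugacy class with infinitely many others.

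Barthelm\'e and Fenley \cite{BF} gave a positive answer in dimension $3$, and theirs is the only proof we know of. They bound the number of orbits of period less than $t$ in \emph{every} free homotopy class. To do so they split the class into strings of lozenges, put the JSJ tori in good position with respect to the flow, and estimate periods along a string in each type of piece. The observation behind the present article is that no such bound is needed. It is enough to construct many orbits among which there are few free homotopies.

\subsection{Statement of results}

Let $\phi^t$ be an Anosov flow on a closed connected manifold $M$. A periodic orbit $\alpha$ has a least period $l(\alpha)$ and carries an invariant probability measure $\delta_\alpha$. Run once in the direction of the flow, it represents a conjugacy class of $\pi_1(M)$. Let $P(t)$ be the number of periodic orbits with $l(\alpha)<t$, and let $\Conj(t)$ be the set of classes that they represent. For each such class $\mathfrak c$, choose a shortest orbit $\alpha_{\mathfrak c}$ representing it. Other conventions on orientation and multiplicity give the same results (Remark \ref{rem:conventions}).

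\begin{thmintro}\label{thm:main}
Let $\phi^t$ be an Anosov flow on a closed $3$-manifold, and let $h>0$ be its topological entropy. There is a constant $C$ such that, for all large $t$,
\[
\frac1C\,\frac{e^{ht}}{t}\ \le\ \sharp\Conj(t)\ \le\ P(t)\ \le\ C\,\frac{e^{ht}}{t}.
\]
In particular, $\frac1t\log\sharp\Conj(t)\to h$. If the flow is transitive and $\mu_{BM}$ is its measure of maximal entropy, then, in the weak$^*$ topology,
\[
\lim_{t\to+\infty}\ \frac{1}{\sharp\Conj(t)}\sum_{\mathfrak c\in\Conj(t)}\delta_{\alpha_{\mathfrak c}}=\mu_{BM}.
\]
\end{thmintro}

This contains the main theorem of \cite{BF} and its quantitative version. There the ratio $P(t)/\sharp\Conj(t)$ is shown to be $O(t)$ on graph manifolds, $O(\sqrt t\log t)$ on hyperbolic manifolds, and $\exp(O(\sqrt t\log t))$ in general. Theorem \ref{thm:main} says that it is always bounded. We do not recover the separate results of \cite{BF} on individual free homotopy classes.

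The proof has two steps. First, the periodic orbits that pass through a suitable small ball, seen as \emph{based} loops, give about $e^{ht}$ distinct elements of $\pi_1(M)$. By the closing lemma, products of these elements are again represented by periodic orbits. The second step passes from elements to conjugacy classes at the cost of a factor $t$, and does not involve the flow.

\begin{thmintro}\label{thm:group}
Let $M$ be a closed, orientable, irreducible $3$-manifold that is not finitely covered by a torus bundle. Let $S\subset\pi_1(M)$ be a subsemigroup on which $g\mapsto g^2$ is injective. Suppose that the group $H$ generated by $S$ is finitely generated and has exponential growth, and fix a word length on $H$.

Then there are a finite set $F\subset S$ and a constant $C$ with the following property. If $n\ge1$ and $A\subset S$ consists of elements of word length at most $n$, then the product set $AF$ meets at least $\sharp A/(Cn)$ conjugacy classes of $\pi_1(M)$.
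\end{thmintro}

The first step is close in spirit to the argument of Plante and Thurston \cite{PT}. The method of the second is to append a fixed element and then to show that each class is hit at most linearly often. It comes from the work of Coornaert and Knieper \cite{CK} and of Gekhtman and Yang \cite{GY} on conjugacy growth in groups; see also \cite{DY}. Finite sets playing the role of $F$ appear in \cite{AMS} and in the extension lemma of \cite{Yang}. The choice between the JSJ tree and a geometric piece is as in \cite{MO}. Results on the conjugacy growth of the whole group do not give Theorem \ref{thm:main}, since they ignore periods and since a typical element need not represent a periodic orbit \cite{BMPZ}. This is why we work inside a semigroup. Like \cite{BF}, we use the geometrization theorem.

\subsection{Structure of the paper}

Section \ref{sec:background} states the classical results that we use. In section \ref{sec:semigroups} we build semigroups from the flow. Theorem \ref{thm:group} is proved in section \ref{sec:conjugacy}, and Theorem \ref{thm:main} is deduced in section \ref{sec:consequences}.

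\section{Background and preliminary results}\label{sec:background}

Throughout, $G=\pi_1(M)$ acts on the universal cover $\wt M$ by deck transformations.

\subsection{Anosov flows}

Let $\phi^t$ be an Anosov flow on a closed Riemannian $3$-manifold $M$. We write $\tilde\phi^t$ for the lifted flow and $\wt\Omega\subset\wt M$ for the preimage of the non-wandering set. Stable and unstable leaves are always those of the weak foliations. We say that $g\in G$ \emph{translates} an orbit of $\tilde\phi^t$ \emph{by $T$} if $T>0$ and $gx=\tilde\phi^T(x)$ for one, and hence every, point $x$ of that orbit.

\begin{theorem}[Verjovsky \cite{Ver}; see also \cite{Bar,Fen}]\label{thm:leaves}
The manifold $M$ is irreducible, the flow $\tilde\phi^t$ has no periodic orbit, and a stable leaf and an unstable leaf in $\wt M$ have at most one orbit in common.
\end{theorem}

\begin{theorem}[Plante \cite{Pl}]\label{thm:plante}
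If $M$ is a torus bundle over the circle, then $\phi^t$ is orbit equivalent to the suspension of a hyperbolic automorphism of the torus.
\end{theorem}

\begin{theorem}[Bowen \cite{Bow}; see also \cite{PP}]\label{thm:bowen}
The entropy $h$ is positive, and $te^{-ht}P(t)$ lies between two positive constants for large $t$. If the flow is transitive, then $\mu_{BM}$ is ergodic and
\[
\nu_t:=\frac1{P(t)}\sum_{l(\alpha)<t}\delta_\alpha\ \longrightarrow\ \mu_{BM}.
\]
\end{theorem}

Bowen's estimate is stated for a basic set that is not a single orbit. For a non-transitive flow one sums it over the finitely many basic sets. The largest of their entropies is $h$, and it is positive because an attractor of an Anosov flow is not a single orbit.

By local product structure, we can fix $\eps>0$ such that, for $x,y\in\wt M$ with $d(x,y)<4\eps$, the stable leaf of $x$ meets the unstable leaf of $y$.

\begin{theorem}[Closing lemma, {\cite[\S2]{Bow}}]\label{thm:closing}
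There are $\delta\in(0,\eps)$ and $L>1$ with the following property. Let $g\in G$, let $x_1,\dots,x_n\in\wt\Omega$, and put $x_{n+1}=gx_1$. Suppose that $t_k\ge L$ and $d(\tilde\phi^{t_k}(x_k),x_{k+1})<2\delta$ for $1\le k\le n$. Then $g$ translates an orbit that meets $B(x_1,\eps)$ by a time $T$ with $|T-\sum t_k|\le n$.
\end{theorem}

This is the lift to $\wt M$ of Bowen's approximation and closed orbit theorems. For small $\delta$, the points $x_k$ automatically project to a single basic set.

The following standard lemma is what distinguishes based loops.

\begin{lemma}\label{lem:unique}
A non-trivial element $g\in G$ preserves at most one orbit of $\tilde\phi^t$ meeting a given open ball of radius $2\eps$.
\end{lemma}

\begin{proof}
Let $\wt\alpha$ and $\wt\beta$ be two such orbits. The stable leaf of $\wt\alpha$ meets the unstable leaf of $\wt\beta$. By Theorem \ref{thm:leaves} the intersection is a single orbit $\wt\gamma$, so $g$ preserves $\wt\gamma$. For $x\in\wt\gamma$, the function $t\mapsto d(\tilde\phi^t(x),\wt\alpha)$ is therefore periodic. It tends to $0$ as $t\to+\infty$, so it vanishes. As a lift of a periodic orbit, $\wt\alpha$ is a closed subset of $\wt M$. Hence $\wt\gamma=\wt\alpha$. Reversing time gives $\wt\gamma=\wt\beta$.
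\end{proof}

\subsection{Trees and hyperbolic spaces}

Let $X$ be a simplicial tree, $\Hyp^2$ or $\Hyp^3$, and let $\partial X$ be its boundary at infinity. An isometry $u$ is \emph{loxodromic} if it translates a geodesic line, its \emph{axis}, by a length $\tau(u)>0$. Then $\tau(u)\le d(x,ux)$ for every $x\in X$. The Gromov product $(x|y)_o=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$ satisfies
\begin{equation}\label{eq:gromov}
(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\kappa
\end{equation}
for a universal constant $\kappa$. If $x_n$ and $y_n$ converge to distinct points of $\partial X$, then $(x_n|y_n)_o$ is bounded.

\begin{lemma}\label{lem:broken}
For each $K\ge0$ there is an integer $R>0$ with the following property. Let $(x_k)_{k\in\Z}$ be points of $X$ and $u$ an isometry such that, for all $k$,
\[
d(x_k,x_{k+1})\ge R,\qquad (x_{k-1}|x_{k+1})_{x_k}\le K,\qquad ux_k=x_{k+2}.
\]
Then $u$ is loxodromic, and every $x_k$ is within distance $R$ of its axis.
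\end{lemma}

\begin{proof}
In the broken geodesic through the $x_k$, every subpath of length $R$ is a $(1,2K)$-quasigeodesic. We apply the local-to-global principle and the stability of quasigeodesics \cite[Chapter 3]{CDP}. Once $R$ is large in terms of $K$, the whole path is a quasigeodesic, and its Hausdorff distance to some geodesic line is bounded in terms of $K$ alone. Take $R$ larger than this bound too. Since $u$ shifts the path, it translates the line.
\end{proof}

\subsection{The JSJ decomposition}

We need only the usual decomposition, with no reference to a flow.

\begin{theorem}\label{thm:jsj}
Let $M$ be a closed, orientable, irreducible $3$-manifold that is not finitely covered by a torus bundle. Then $G$ acts without inversions on a tree $\mathcal T$, possibly a single vertex, so that:
\begin{enumerate}
\item Only the identity fixes pointwise a segment of length $5$.
\item Each vertex stabilizer $G_v$ that is not virtually nilpotent acts isometrically on $\Hyp^2$ or $\Hyp^3$, with discrete image and with trivial or infinite cyclic kernel. Elements of $G_v$ that fix an edge at $v$ are not loxodromic for this action.
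\end{enumerate}
\end{theorem}

Here $\mathcal T$ is the Bass--Serre tree of the JSJ decomposition, and (1) is \cite[Lemma 2.4]{WZ}. Item (2) is geometrization, see \cite[Chapter 1]{AFW} and \cite[\S3]{Sc}. Indeed, a piece is either hyperbolic of finite volume or Seifert fibered. If the group of a Seifert piece is not virtually nilpotent, then the interior of its base orbifold has a hyperbolic structure of finite area. This gives an action on $\Hyp^2$ whose kernel is generated by the fiber. In both cases the boundary tori correspond to cusps.

\section{From periodic orbits to semigroups}\label{sec:semigroups}

Choose open balls $B_i=B(p_i,\delta)\subset\wt M$, $1\le i\le m$, whose translates cover $\wt M$. An \emph{arrow} from $i$ to $j$ is a pair $(e,t)\in G\times[L,+\infty)$ such that $\tilde\phi^t(z)\in eB_j$ for some $z\in B_i\cap\wt\Omega$. A \emph{path} is a non-empty sequence of consecutive arrows $(e_1,t_1),\dots,(e_n,t_n)$. Its \emph{label} is $e_1\cdots e_n$ and its \emph{cost} is $\sum(t_k+1)$.

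Let $S_i\subset G$ be the set of labels of paths from $i$ to $i$. For $g\in S_i$, let $\|g\|_i$ be the infimum of the costs of such paths with label $g$. Concatenating paths shows that $S_i$ is a semigroup and that $\|gg'\|_i\le\|g\|_i+\|g'\|_i$. We set
\[
S_i(t)=\{g\in S_i\mid \|g\|_i<t\}.
\]

\begin{proposition}\label{prop:semigroups}
The semigroups $S_i$ have the following properties.
\begin{enumerate}
\item Each $g\in S_i(t)$ translates an orbit meeting $B(p_i,2\eps)$ by a time less than $t$. In particular, $1\notin S_i$.
\item The map $g\mapsto g^2$ is injective on $S_i$.
\item The group $H_i$ generated by $S_i$ has a finite generating set for which, for all $t$, the elements of $S_i(t)$ have word length at most $2t$.
\item There is $c>0$ such that $\sum_i\sharp S_i(t)\ge ce^{ht}$ for large $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take a path from $i$ to $i$ with label $g$ and cost less than $t$. Let $z_k$ be a point given by the definition of its $k$th arrow, and apply Theorem \ref{thm:closing} to $x_k=e_1\cdots e_{k-1}z_k$. We have $g\ne1$ because $\tilde\phi^t$ has no periodic orbit.

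(2) Let $g,g'\in S_i$ translate orbits meeting $B(p_i,2\eps)$ by $T$ and $T'$, and suppose that $g^2=g'^2$. This element is non-trivial and preserves both orbits, so they coincide by Lemma \ref{lem:unique}. As this orbit is not periodic, $2T=2T'$. So $g$ and $g'$ agree at a point of $\wt M$, and $g=g'$.

(3) Call an arrow \emph{short} if its time is at most $2L$. Since $G$ acts properly, short arrows have only finitely many labels. Cutting orbit segments into pieces of duration in $[L,2L]$ shows that each $g\in S_i(t)$ is the label $e_1\cdots e_n$ of a path of $n\le t$ short arrows. Let $i=j_0,j_1,\dots,j_n=i$ be the indices it visits.

For each $j\neq i$ that lies on some path from $i$ to $i$, fix the labels $a_j$ of a path from $i$ to $j$ and $b_j$ of a path from $j$ to $i$. Put $a_i=b_i=1$. Then
\[
g=\prod_{k=1}^n\,(a_{j_{k-1}}e_kb_{j_k})\,(a_{j_k}b_{j_k})^{-1}.
\]
The elements in parentheses belong to a finite subset of $S_i\cup\{1\}$ that does not depend on $g$ or $t$.

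(4) Let $\alpha$ be a periodic orbit with $L\le l(\alpha)<t$, and let $\wt\alpha$ be a lift that meets $B_i$. Let $g$ translate $\wt\alpha$ by $l(\alpha)$. Then $(g,l(\alpha))$ is an arrow from $i$ to $i$, so $g\in S_i(t+1)$. By Lemma \ref{lem:unique}, the pair $(i,g)$ determines $\wt\alpha$.

The set $\wt\alpha\cap B_i$ lies in an orbit segment of duration $L$, since otherwise there would be an arrow from $i$ to $i$ with label $1$. As $i$ and $\wt\alpha$ vary, the projections of these sets cover $\alpha$. So $\alpha$ accounts for at least $l(\alpha)/L$ pairs $(i,\wt\alpha)$. For $t\ge2L$, the orbits with $t/2\le l(\alpha)<t$ thus give
\[
\sum_i\sharp S_i(t+1)\ \ge\ \frac t{2L}\,\big(P(t)-P(t/2)\big),
\]
and Theorem \ref{thm:bowen} finishes the proof.
\end{proof}

\section{Conjugacy classes in semigroups}\label{sec:conjugacy}

In this section we prove Theorem \ref{thm:group}, and we keep its notation and hypotheses. Since $H$ has exponential growth, it is not virtually nilpotent.

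\subsection{Choosing an action}

\begin{lemma}\label{lem:action}
There is a group $\Gamma$ with $H\subset\Gamma\subset G$ and an isometric action of $\Gamma$ on a space $X$, of one of the following two types:
\begin{itemize}
\item[(T)] $\Gamma=G$, $X=\mathcal T$, and $S$ contains a loxodromic element;
\item[(H)] $X$ is $\Hyp^2$ or $\Hyp^3$, the image of $\Gamma$ is discrete, and the kernel $Z$ is trivial or infinite cyclic.
\end{itemize}
Moreover, loxodromic elements of $\Gamma$ that are conjugate in $G$ are conjugate in $\Gamma$, and $H$ has no finite orbit in $X\cup\partial X$.
\end{lemma}

\begin{proof}
Suppose first that an element of $S$ is loxodromic on $\mathcal T$. Then we are in case (T), and $H$ has no finite orbit in $\mathcal T$. The stabilizer of an end of $\mathcal T$ maps to $\Z$ by signed translation towards that end. An element of the kernel fixes a ray, so it is trivial by Theorem \ref{thm:jsj}(1). Stabilizers of ends are therefore cyclic, and $H$ has no finite orbit in $\partial\mathcal T$.

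Otherwise every element of $S$ fixes a vertex. The group $H$ is generated by finitely many elements of $S$, and their pairwise products also lie in $S$. By Serre's lemma \cite[I.6.5, Corollary 2]{Se}, finitely many tree automorphisms have a common fixed vertex if they and their pairwise products each have one. So $H$ fixes a vertex $v$. We take $\Gamma=G_v$ with the action given by Theorem \ref{thm:jsj}(2), which is of type (H).

A loxodromic element $u\in\Gamma$ fixes no edge at $v$, so $v$ is its only fixed vertex. If $w\in G$ and $w^{-1}uw\in\Gamma$, then $u$ fixes $wv$, and hence $w\in\Gamma$. Finally, a discrete group of isometries of $X$ that fixes a point of $X\cup\partial X$ is virtually abelian. Its preimage in $\Gamma$ is virtually nilpotent, so it contains no finite index subgroup of $H$.
\end{proof}

Fix a base point $o\in X$, which we take to be a vertex in case (T).

\subsection{Bringing axes close to the base point}

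\begin{lemma}\label{lem:three}
There is $K\ge 0$ such that, for every $D$, one can find $f_1,f_2,f_3\in S$ with $d(o,f_io)\ge D$ and with the following property. For every $y\in X$, at most one index $i$ satisfies $(y|f_io)_o>K$, and at most one satisfies $(y|f_i^{-1}o)_o>K$.
\end{lemma}

\begin{proof}
For every $z\in X\cup\partial X$ the set $Sz$ is infinite. Indeed, each element of $S$ maps it injectively into itself, so if it were finite it would be $H$-invariant. In the same way $S^{-1}z$ is infinite.

There is a sequence $a_n\in S$ such that $a_no$ and $a_n^{-1}o$ converge to points $\xi$ and $\zeta$ of $\partial X$, possibly equal. In case (T), take the powers of a loxodromic element. In case (H), the infinite set $So$ is unbounded by discreteness, and $X\cup\partial X$ is compact.

Choose $s_1,s_2,s_3\in S$ such that the points $s_i\xi$ are distinct, and $r_1,r_2,r_3\in S$ such that the points $r_i^{-1}\zeta$ are distinct. Put $f_{i,n}=s_ia_nr_i\in S$. Then $f_{i,n}o\to s_i\xi$ and $f_{i,n}^{-1}o\to r_i^{-1}\zeta$. So there is $K_0$ such that, for all $n$ and all $i\ne j$,
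\[
(f_{i,n}o\,|\,f_{j,n}o)_o\le K_0\qquad\text{and}\qquad(f_{i,n}^{-1}o\,|\,f_{j,n}^{-1}o)_o\le K_0.
\]
By \eqref{eq:gromov}, the lemma holds with $K=K_0+\kappa$ and $f_i=f_{i,n}$ for $n$ large.
\end{proof}

Fix $K$ as in Lemma \ref{lem:three}, then $R$ as in Lemma \ref{lem:broken}, and then $f_1,f_2,f_3$ for $D=2R+5$. We set
\[
F=\{f_1,\ f_2,\ f_3,\ f_1f_1,\ f_1f_2,\ f_1f_3\}\subset S.
\]

\begin{definition}
An element of $S$ is \emph{anchored} if it is loxodromic and, for some $i$, both $o$ and $f_i^{-1}o$ are within distance $R$ of its axis.
\end{definition}

\begin{lemma}\label{lem:anchor}
For every $g\in S$, the set $gF$ contains an anchored element.
\end{lemma}

\begin{proof}
Put $g'=g$ if $d(o,go)\ge R$, and $g'=gf_1$ otherwise. In both cases $d(o,g'o)\ge R$, because $d(o,f_1o)\ge2R$. Each of the two conditions
\[
(g'o\,|\,f_i^{-1}o)_o\le K,\qquad (g'^{-1}o\,|\,f_io)_o\le K
\]
fails for at most one $i$, so some $i$ satisfies both. Let $u=g'f_i\in gF$, and set $x_{2k}=u^ko$ and $x_{2k+1}=u^kg'o$. The points $x_{-1},x_0,x_1,x_2$ are $f_i^{-1}o$, $o$, $g'o$, $g'f_io$. So consecutive points are at least $R$ apart, and the two conditions bound the Gromov products at $x_0$ and $x_1$. By periodicity Lemma \ref{lem:broken} applies, and $u$ is anchored.
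\end{proof}

\subsection{Counting conjugates along an axis}

\begin{lemma}\label{lem:count}
There is $C_0$ such that each anchored element $u$ is conjugate in $G$ to at most $C_0(\tau(u)+1)$ anchored elements.
\end{lemma}

\begin{proof}
Let $\ell$ be the axis of $u$. By Lemma \ref{lem:action}, an anchored conjugate of $u$ has the form $w^{-1}uw$ with $w\in\Gamma$. Its axis is $w^{-1}\ell$. So, for some $i$, both $wo$ and $wf_i^{-1}o$ are within $R$ of $\ell$. We may multiply $w$ on the left by a power of $u$ without changing the conjugate.

\smallskip
\noindent\textbf{Case (T).} Let $\sigma_i$ be the oriented segment of $[o,f_i^{-1}o]$ that runs from distance $R$ to distance $R+5$ from $o$. It is at least $R$ away from both endpoints. Since $X$ is a tree, it follows that $w\sigma_i\subset\ell$. Up to powers of $u$, the line $\ell$ contains $2\tau(u)$ oriented segments made of five edges. By Theorem \ref{thm:jsj}(1), the index $i$ and the oriented segment $w\sigma_i$ determine $w$. So there are at most $6\tau(u)$ anchored conjugates.

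\smallskip
\noindent\textbf{Case (H).} Using a power of $u$, we can assume that $wo$ is within $R$ of a fixed segment of $\ell$ of length $\tau(u)$. Then $wo$ lies in one of at most $\tau(u)+1$ fixed balls of radius $R+1$. If $wo$ and $w'o$ lie in the same ball, then $w^{-1}w'$ moves $o$ by at most $2R+2$. By discreteness, only a finite number $C_1$ of elements of $\Gamma/Z$ do so. Hence $w$ lies in one of at most $C_1(\tau(u)+1)$ cosets of $Z$.

The normal subgroup $Z$ has at most two automorphisms, so $u^2$ centralizes it. Therefore $(w^{-1}uw)^2=w^{-1}u^2w$ depends only on the coset $Zw$. Squaring is injective on $S$, so each coset gives at most one anchored conjugate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
By Lemma \ref{lem:anchor}, there is $f\in F$ such that $Af$ contains at least $\sharp A/6$ anchored elements. The generators of $H$ move $o$ by a bounded amount. So each of these elements $u$ satisfies $\tau(u)\le d(o,uo)\le C_2n$, with $C_2$ independent of $A$ and $n$. By Lemma \ref{lem:count}, a conjugacy class of $G$ contains at most $C_0(C_2+1)n$ of them. The theorem follows with $C=6C_0(C_2+1)$.
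\end{proof}

\section{Consequences for periodic orbits}\label{sec:consequences}

We now prove the two parts of Theorem \ref{thm:main}.

\subsection{Counting the conjugacy classes}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:main}]
Clearly $\sharp\Conj(t)\le P(t)$, so by Theorem \ref{thm:bowen} only the lower bound needs a proof. Let $N(t)$ be the number of conjugacy classes of elements that translate some orbit by a time less than $t$. Such a class either lies in $\Conj(t)$, or is represented by an orbit of period less than $t/2$ run at most $O(t)$ times. Hence
\begin{equation}\label{eq:iterates}
0\ \le\ N(t)-\sharp\Conj(t)\ =\ O\big(tP(t/2)\big)\ =\ O(e^{ht/2}).
\end{equation}
It is therefore enough to bound $N(t)$ below by a positive multiple of $e^{ht}/t$.

For this we may pass to a finite cover. The entropy does not change, and a conjugacy class of $G$ contains at most $q$ conjugacy classes of a subgroup of index $q$. So we assume that $M$ is orientable, and that it either is a torus bundle or is not finitely covered by one.

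\smallskip
\noindent\textbf{First case: $M$ is a torus bundle.} By Theorem \ref{thm:plante}, the space of orbits of $\tilde\phi^t$ is a plane on which $G=\Z^2\rtimes\Z$ acts faithfully by affine maps $x\mapsto\Phi^nx+b$, where $\Phi$ is a hyperbolic matrix. Such a map, if it is not the identity, has at most one fixed point. So distinct periodic orbits represent distinct classes, and $N(t)\ge P(t)$.

\smallskip
\noindent\textbf{Second case: $M$ is not finitely covered by a torus bundle.} We use the four items of Proposition \ref{prop:semigroups}. Let $I$ be the set of indices $i$ such that $H_i$ has exponential growth. By (3), $\sharp S_i(t)=e^{o(t)}$ for $i\notin I$. So by (4), for each large $t$ there is $i\in I$ with
\[
\sharp S_i(t)\ge\frac c{2m}\,e^{ht}.
\]
By (2) and (3), Theorem \ref{thm:group} applies to every $S_j$ with $j\in I$. It gives finite sets $F_j\subset S_j$ and a constant $C$, which we take to be the same for all $j$. Let $t_0$ be the maximum of $\|f\|_j$ over $j\in I$ and $f\in F_j$.

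By (3) and Theorem \ref{thm:group}, the set $S_i(t)F_i$ meets at least $\sharp S_i(t)/(2Ct)$ conjugacy classes. It is contained in $S_i(t+t_0)$, so by (1) these classes are all counted by $N(t+t_0)$. Thus, for all large $t$,
\[
N(t+t_0)\ \ge\ \frac{c}{4mC}\,\frac{e^{ht}}t .
\]
As $t_0$ does not depend on $t$, this is the required bound.
\end{proof}

\subsection{Equidistribution}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Suppose that the flow is transitive, and let $\mu_t$ be the average of the measures $\delta_{\alpha_{\mathfrak c}}$ over $\mathfrak c\in\Conj(t)$. The orbits $\alpha_{\mathfrak c}$ are distinct and have period less than $t$. So, with $C$ as in Theorem \ref{thm:main} and $t$ large,
\[
\mu_t\ \le\ \frac{P(t)}{\sharp\Conj(t)}\,\nu_t\ \le\ C^2\nu_t .
\]
By Theorem \ref{thm:bowen}, any weak$^*$ accumulation point $\mu$ of $\mu_t$ as $t\to+\infty$ is an invariant probability measure with $\mu\le C^2\mu_{BM}$. Its density with respect to $\mu_{BM}$ is invariant, hence constant by ergodicity. So $\mu=\mu_{BM}$, and by compactness $\mu_t\to\mu_{BM}$.
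\end{proof}

\begin{rem}\label{rem:conventions}
Free homotopy is taken without orientation in \cite{BF}. Forgetting orientations changes the number of classes by a factor of at most $2$, and an orbit then represents at most two classes. Allowing orbits to be run several times affects only $O(e^{ht/2})$ classes, as in \eqref{eq:iterates}. So both parts of Theorem \ref{thm:main} hold under these conventions too, with the same proof.
\end{rem}

\end{document}
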